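# The hypergeometric rearrangement lemma by a binomial series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu's rearrangement lemma expresses the operator integrals behind the heat coefficients of conformally flat noncommutative tori as Lauricella functions of the modular operators. We prove it by expanding both sides in powers of $1-k$, where $k$ is the rescaled Weyl factor. The operators then occur only as constant coefficients, and three textbook scalar integrals finish the proof. The same series gives short proofs of Liu's reduction to Gauss functions and of his Connes–Moscovici type relation in every real dimension.

## 1. The theorem

Let $A$ be a unital $C^*$-algebra, let $h=h^*\in A$, and put $k=e^h$. Let $B$ be the projective tensor product of $n+1$ copies of $A$. It is a Banach algebra containing the commuting elements
$$k_l=1\otimes\dots\otimes k\otimes\dots\otimes 1\qquad(k\text{ in slot }l,\quad 0\le l\le n).$$
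The modular operators are $\mathbf y_l=k_{l-1}^{-1}k_l$, and we put
$$\mathbf z_l=1-\mathbf y_1\cdots\mathbf y_l=1-k_0^{-1}k_l\qquad(1\le l\le n).$$

Let $\alpha=(\alpha_0,\dots,\alpha_n)$ consist of positive integers, with sum $|\alpha|$. Give the simplex $\triangle=\{u\in[0,1]^{n+1}:\sum u_l=1\}$ the measure $du=du_1\cdots du_n$, a unit point mass if $n=0$. For $z_1,\dots,z_n<1$ define
$$\omega_\alpha(u)=\prod_{l=0}^n\frac{u_l^{\alpha_l-1}}{\Gamma(\alpha_l)},\qquad
\tilde H_\alpha(z;d)=\Gamma(d+1)\int_\triangle\omega_\alpha(u)\Big(1-\sum_{l=1}^n z_lu_l\Big)^{-d-1}du .$$

**Theorem 1 (Rearrangement Lemma, [L1, §2.2]).** *For every $d>-1$, the following holds in $B$:*
$$\frac1{2\pi}\int_0^\infty\!\left(\int_{-\infty}^{\infty}e^{-ix}\prod_{l=0}^n(rk_l-ix)^{-\alpha_l}\,dx\right)r^d\,dr
\;=\;k_0^{-d-1}\,\tilde H_\alpha(\mathbf z;d).\tag{1}$$

Both integrals are Bochner integrals, except that for $|\alpha|=1$ the inner one is necessarily improper. Liu states the theorem for $d>0$. His statement prints $\Gamma(d)$ for $\Gamma(d+1)$; the latter is forced by the case $k=1$ and is the constant used in [L1, §3].

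**Meaning of the right side.** Throughout, put $a=d+1$ and $c=|\alpha|$. The right side of (1) is the value at $(k_0,\dots,k_n)$ of the function
$$R_\alpha(s)=s_0^{-a}\tilde H_\alpha\Big(1-\frac{s_1}{s_0},\dots,1-\frac{s_n}{s_0};d\Big)
=\Gamma(a)\int_\triangle\omega_\alpha(u)\Big(\sum_{l=0}^n u_ls_l\Big)^{-a}du.\tag{2}$$
Liu defines this value by the smooth functional calculus of [Le]. That is a continuous unital homomorphism $C^\infty(U^{n+1})\to B$ with $s_l\mapsto k_l$, where $U\subset\mathbb R$ is any open neighbourhood of the spectrum of $k$.

A power series converges locally uniformly, with all derivatives, inside its polydisc of convergence. Any such homomorphism therefore evaluates it by substituting $k_l$ for $s_l$. This is our only contact with the calculus, and it serves only to read the statement. One may instead read the right side of (1) as the Bochner integral (2) with $s_l=k_l$, and the proof is the same.

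## 2. Earlier proofs, and what is new

The first rearrangement lemmas are due to Connes–Tretkoff [CT] and Connes–Moscovici [CM, Lemma 6.2], in dimension two. Lesch [Le] replaced their explicit Fourier transforms by a substitution argument. He justified it by a Fubini theorem for a smooth functional calculus, built from the nuclearity of $C^\infty(U)$.

Liu [L1] proved Theorem 1 by turning the scalar $x$-integral into a simplex integral with the convolution theorem. He then applied Lesch's Fubini theorem three times, once after shifting the contour. He extended the method to other principal symbols in [L3].

Closely related formulas have been reached in three other ways.

- Iochum and Masson [IM] obtain such simplex integrals for matrices from the Volterra series.
- Ghorbanpour and Khalkhali [GK] combine Lesch's lemma with simplex integrals and divided differences.
- Van Nuland, Sukochev and Zanin [NSZ] use multiple operator integrals.

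The simplest existing route to (1) that I know goes through Hartmann and Lesch [HL], who replace the smooth calculus by a multivariable holomorphic one. By [HL, §3.1], closing the contour identifies the inner integral with a divided difference of an exponential in $k_0,\dots,k_n$. The Hermite–Genocchi formula with repeated nodes turns this into a simplex integral. One then interchanges integrals and evaluates an operator-valued Gamma integral.

**The new step is to expand before integrating**, around a scalar that moves with $r$. After rescaling $k$ we have $\|1-k\|<1$, and
$$rk-ix=(r-ix)\Big(1-\frac{r}{r-ix}\,(1-k)\Big),\qquad\Big|\frac r{r-ix}\Big|\le1 .$$
So a single binomial series is valid on the whole unbounded domain of integration. This removes both substantial steps of the earlier route.

1. Each term of the series has one scalar pole. No convolution theorem or Hermite–Genocchi formula is needed.
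2. Each term is a scalar function times a constant element of $B$. No theorem on exchanging a functional calculus with an integral is needed.

The resulting scalar series is classical: it is that of Carlson's $R$-function [Ca]. A power series for divided differences of commuting elements is also recorded in [HL, §3.1]. We derive what we need directly. The contribution is the proof of Theorem 1, together with the short deductions in §§4–5. The lemmas of [Le] and [HL] allow more general integrands than those in Liu's theorem, and we do not reprove that generality.

## 3. Proof of Theorem 1

Write $(b)_N=b(b+1)\cdots(b+N-1)$. For $\beta\in\mathbb Z_{\ge0}^{n+1}$ use the usual multi-index notation, with $(\alpha)_\beta=\prod_l(\alpha_l)_{\beta_l}$. Besides Euler's integral for $\Gamma$, we use two standard scalar integrals:
$$\frac1{2\pi}\int_{-\infty}^\infty\frac{e^{-ix}\,dx}{(r-ix)^{M}}=\frac{e^{-r}}{\Gamma(M)}\qquad(r>0,\ M=1,2,\dots),\tag{3}$$
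$$\int_\triangle\omega_\alpha(u)\,u^\beta\,du=\frac{(\alpha)_\beta}{\Gamma(c+|\beta|)}.\tag{4}$$
Formula (3) comes from the residue at $x=-ir$, with Jordan's lemma when $M=1$. Formula (4) is Dirichlet's beta integral. It follows by substituting $t=\tau u$, $dt=\tau^n\,d\tau\,du$, in
$$\prod_l\Gamma(\alpha_l+\beta_l)=\int_{(0,\infty)^{n+1}}\prod_l t_l^{\alpha_l+\beta_l-1}e^{-t_l}\,dt.$$

**Normalisation.** Replacing $k$ by $\lambda k$, with $\lambda>0$, multiplies both sides of (1) by $\lambda^{-a}$. So we may assume $\|k\|\le1$. Since $k$ is positive and invertible, $q=\|1-k\|<1$. Put $w_l=1-k_l$, so that $\|w_l\|\le q$.

For $|t|\le1$ the binomial series gives
$$\prod_{l=0}^n(1-tw_l)^{-\alpha_l}=\sum_{N\ge0}t^N\,T_N(w),\qquad T_N(w)=\sum_{|\beta|=N}\frac{(\alpha)_\beta}{\beta!}\,w^\beta.\tag{5}$$
The coefficients are positive, so comparison with $(1-tq)^{-c}$ yields
$$\|T_N(w)\|\le\frac{(c)_N}{N!}\,q^N.\tag{6}$$
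We show that both sides of (1) equal
$$S=\sum_{N\ge0}\frac{\Gamma(a+N)}{\Gamma(c+N)}\,T_N(w).$$
This series converges absolutely: by (6), the norms of its terms sum to at most $\Gamma(a)(1-q)^{-a}/\Gamma(c)$.

**The left side.** Put $t=r/(r-ix)$. Then $|t|\le1$ and $rk_l-ix=(r-ix)(1-tw_l)$, so (5) gives
$$\prod_{l=0}^n(rk_l-ix)^{-\alpha_l}=\sum_{N\ge0}\frac{r^N}{(r-ix)^{c+N}}\,T_N(w).$$
For $N\ge1$, the $N$th term has norm at most $r\,|r-ix|^{-c-1}\|T_N(w)\|$. This is integrable in $x$ and summable in $N$. We may therefore integrate term by term, and (3) gives
$$\frac1{2\pi}\int_{-\infty}^\infty e^{-ix}\prod_{l=0}^n(rk_l-ix)^{-\alpha_l}\,dx=\sum_{N\ge0}\frac{r^Ne^{-r}}{\Gamma(c+N)}\,T_N(w).$$
Multiply by $r^{a-1}$ and integrate term by term over $r>0$. This is allowed because the scalar factors are positive and $S$ converges absolutely. The result is $S$.

**The right side.** Let $s_l=1-v_l$ with $|v_l|<1$. Since $\sum u_l=1$, the binomial and multinomial theorems give
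$$\Gamma(a)\Big(\sum_l u_ls_l\Big)^{-a}=\Gamma(a)\Big(1-\sum_l u_lv_l\Big)^{-a}=\sum_\beta\frac{\Gamma(a+|\beta|)}{\beta!}\,u^\beta v^\beta ,$$
with absolute convergence, uniform in $u\in\triangle$. Integrating against $\omega_\alpha$ by (4), we get
$$R_\alpha(1-v_0,\dots,1-v_n)=\sum_{N\ge0}\frac{\Gamma(a+N)}{\Gamma(c+N)}\,T_N(v).\tag{7}$$
This power series represents $R_\alpha$ on $(0,2)^{n+1}$, and $(0,2)$ contains the spectrum of $k$. Substituting $v=w$ gives $R_\alpha(k_0,\dots,k_n)=S$. ∎

**Remark 1 (Banach algebras).** The proof works for any element $k$ of a unital Banach algebra whose spectrum lies in $\operatorname{Re}s>0$, with the right side read in the holomorphic calculus. After multiplying $k$ by a small $\lambda>0$, its spectrum lies in the disc $|1-s|<1$. Then $\|(1-k)^N\|\le Cq^N$ for some $C$ and some $q<1$, and (6) only acquires a factor $C^{n+1}$.

**Remark 2 (the Connes–Moscovici integral).** Take $t=r/(1+r)$ in (5), and use Euler's beta integral
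$$\int_0^\infty\frac{r^{a+N-1}\,dr}{(1+r)^{c+N}}=\Gamma(c-a)\frac{\Gamma(a+N)}{\Gamma(c+N)}\qquad(0<a<c).$$
The same termwise integration gives
$$\int_0^\infty\prod_{l=0}^n(1+rk_l)^{-\alpha_l}\,r^d\,dr=\Gamma(c-a)\,k_0^{-a}\,\tilde H_\alpha(\mathbf z;d).$$
The case $d=c-2$ is the integral of [CM, Lemma 6.2].

## 4. Reduction to Gauss functions

The proof of the main theorem is complete. We now deduce from (7) the two further theorems of [L1] on relations among the spectral functions.

For the $j$th heat coefficient in dimension $m$, the exponent is $a=|\alpha|+\mu$, where $\mu=(m-j)/2-1$. From now on $R_\alpha$ carries this exponent, and Liu's spectral functions are
$$H_\alpha(z)=R_\alpha(1,1-z_1,\dots,1-z_n).$$
Formulas (2) and (7) remain valid whenever $\Gamma(a)$ is finite, which is all we assume.

With $v=(0,z_1,\dots,z_n)$, the series (7) is $\Gamma(a)/\Gamma(c)$ times the defining series of the Lauricella function $F_D^{(n)}(a;\alpha_1,\dots,\alpha_n;c;z)$. For $n=1$ this is Gauss's ${}_2F_1$.

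Write $f[x_1,\dots,x_n]$ for the divided difference of $f$, with repeated nodes allowed. Let $h_N$ be the sum of all monomials of degree $N$. We use the classical identity
$$t^{N+n-1}[x_1,\dots,x_n]=h_N(x_1,\dots,x_n).\tag{8}$$
It follows by comparing powers of $\tau$ in $(1-\tau t)^{-1}[x_1,\dots,x_n]=\tau^{n-1}\prod_l(1-\tau x_l)^{-1}$, which is immediate by induction on $n$.

**Corollary 2 ([L1, §3.4]).** *For $z\in(-\infty,1)^n$ and every integer $b\ge1$,*
$$H_\alpha=\prod_{l=1}^n\frac{\partial_{z_l}^{\alpha_l-1}}{(\alpha_l-1)!}\;H_{\alpha_0,1,\dots,1},\qquad
H_{b,1,\dots,1}(z)=\big(t^{n-1}H_{b+n-1,1}(t)\big)[z_1,\dots,z_n].$$

*Proof.* Let $e_l$ be the $l$th unit vector. Since $u_l\omega_\alpha=\alpha_l\omega_{\alpha+e_l}$, differentiating (2) gives
$$\partial_{s_l}R_\alpha=-\alpha_lR_{\alpha+e_l}\qquad(0\le l\le n).\tag{9}$$
Iterating (9) proves the first formula.

Put $C_M=\Gamma(M+\mu)/\Gamma(M)$. Near the origin, (7) reads
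$$H_{b,1,\dots,1}(z)=\sum_N C_{b+n+N}\,h_N(z),\qquad H_{b+n-1,1}(t)=\sum_N C_{b+n+N}\,t^N .$$
So the second formula holds near the origin by (8). Both sides are real analytic on $(-\infty,1)^n$, so it holds throughout. ∎

## 5. The Connes–Moscovici type relation

Take $j=2$ and $p=m/2>0$, so that $a=|\alpha|+p-2$. The two functions in Liu's formula for the modular curvature [L1, §4.7] are
$$K(y)=\Big(\tfrac2pH_{3,1}-H_{2,1}\Big)(1-y),$$
$$H(y_1,y_2)=\Big(\big(\tfrac2p+2\big)H_{2,1,1}-\tfrac2p\,y_1H_{2,2,1}-\tfrac4pH_{3,1,1}\Big)(1-y_1,\,1-y_1y_2).$$

**Corollary 3 ([L1, §5.2], for $m\ge2$).** *For every real $m>0$ and all $y_1,y_2>0$,*
$$H(y_1,y_2)=K[y_1,y_1y_2]+(y_1y_2)^{-p-2}K\big[(y_1y_2)^{-1},y_2^{-1}\big]-y_1^{-p-2}K\big[y_1^{-1},y_2\big].\tag{10}$$

Relations of this kind originate in [CM], and Lesch [Le] recognised the divided differences in them. Liu verified this one by computer algebra in [L1], and treated it through a variational calculus in [L2]. Our proof writes each of $K$ and $H$ as a single divided difference of the same function. Related closed forms appear in [NSZ, §3].

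*Proof.* Choose $f$ on $(0,\infty)$ with $f'(s)=-\Gamma(p)s^{-p}$. Then $f(1-t)=f(1)+\sum_{M\ge1}C_{M+1}t^M$ for $|t|<1$. By (5), $T_N(v)$ is $h_N$ evaluated on the list in which each $v_l$ is repeated $\alpha_l$ times. So (7), (8) and analyticity give, for $|\alpha|\ge2$,
$$R_\alpha(s)=(-1)^{|\alpha|-1}f[\underbrace{s_0,\dots,s_0}_{\alpha_0},\dots,\underbrace{s_n,\dots,s_n}_{\alpha_n}].\tag{11}$$

The function $R_\alpha$ is homogeneous of degree $-a$. Euler's identity and (9) give
$$2s_0R_{3,1}+s_1R_{2,2}=(p+1)R_{2,1},$$
$$2s_0R_{3,1,1}+s_1R_{2,2,1}+s_2R_{2,1,2}=(p+2)R_{2,1,1}.$$
Use these to eliminate $R_{3,1}$ from $K$ and $R_{3,1,1}$ from $H$. Put $g(s)=sf(s)/p$, and apply (11) and the Leibniz rule
$$p\,g[x_1,\dots,x_M]=x_Mf[x_1,\dots,x_M]+f[x_1,\dots,x_{M-1}].$$
For all $s_0,s_1>0$ this gives
$$s_0^{-p-1}K(s_1/s_0)=\tfrac1p\,(R_{2,1}-s_1R_{2,2})=g[s_0,s_0,s_1,s_1].\tag{12}$$
At $(s_0,s_1,s_2)=(1,y_1,y_1y_2)$ it gives
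$$H(y_1,y_2)=\tfrac2p\,(s_2R_{2,1,2}-R_{2,1,1})=2\,g[s_0,s_0,s_1,s_2,s_2].\tag{13}$$

By continuity we may assume that these three nodes are distinct. Let $X_i$ be the divided difference of $g$ with $s_i$ taken once and the other two nodes taken twice. For $\{i,j,l\}=\{0,1,2\}$, formula (12) gives
$$s_i^{-p-2}K\Big[\frac{s_j}{s_i},\frac{s_l}{s_i}\Big]=\frac{g[s_i,s_i,s_j,s_j]-g[s_i,s_i,s_l,s_l]}{s_j-s_l}=X_j+X_l .$$
The last equality follows by adding and subtracting $g[s_i,s_i,s_j,s_l]$ in the numerator. In view of (13), relation (10) now says
$$2X_1=(X_1+X_2)+(X_0+X_1)-(X_0+X_2).\qquad∎$$

**Two misprints in [L1, §5.2].** The relation is printed there with the arguments $y_2$ and $y_2^{-1}$ interchanged. For $m=6$, formulas (12) and (13) give $K(y)=-1/(3y^2)$ and $H(y_1,y_2)=2/(3y_1^3y_2^2)$. At $(y_1,y_2)=(1,2)$, both sides of (10) equal $1/6$, while the interchange makes the right side negative. Also, the expanded formula for $H$ is printed with the factor $\Gamma(m/2+1)$, where (13) gives $\Gamma(m/2-1)$.
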